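\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimqA}{\dim_{\mathrm{qA}}}
\newcommand{\dimuB}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\dimAs}[1]{\dim_{\mathrm A}^{#1}}
\newcommand{\dimuAs}[1]{\overline{\dim}{}_{\mathrm A}^{\,#1}\,}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

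\title[Ordered interpolation and self-similar sets]{Generalized Assouad dimensions: ordered interpolation, Moran sets and self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $\phi$-Assouad dimension measures how large a set can look between the scales $R$ and $R^{1+\phi(R)}$. Banaji, Rutar and Troscheit showed that, as $\phi$ varies, it takes every value above the upper box dimension and up to the Assouad dimension.

We prove that these values are attained along one pointwise ordered family of functions, which also determines every upper $\phi$-Assouad dimension of the space. Answering a question of the same authors, we prove that each bounded subset of $\R^d$ shares all of its $\phi$-Assouad dimensions with a single homogeneous Moran set.

We then consider whether the Assouad spectrum of a self-similar set must be constant. On the line we prove this with no separation assumption whenever the contraction ratios are logarithmically commensurable (for instance, equal) or algebraic. In the plane we give a counterexample.
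\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The box dimension of a set records its average rate of branching, and the Assouad dimension records the fastest rate seen at any location and pair of scales. When the two differ, one would like to know which pairs of scales are responsible.

Let $F$ be a non-empty, bounded, doubling metric space, or an \emph{n.b.d.\ space} for short. Write $N_r(E)$ for the least number of balls of radius $r$ covering $E$. The \emph{Assouad dimension} $\dimA F$ is the infimum of those $s$ for which there is a constant $C$ with
\begin{equation}\label{e:cover}
\sup_{x\in F}N_r\bigl(F\cap B(x,R)\bigr)\le C(R/r)^s
\end{equation}
for all $0<r\le R<1$.

\subsection{Generalized Assouad dimensions}
Requiring \eqref{e:cover} only for $r=R^{1/\theta}$, where $\theta\in(0,1)$, gives the \emph{Assouad spectrum} $\dimAs\theta F$ of Fraser \& Yu \cite{FY}. Its supremum over $\theta$ is the \emph{quasi-Assouad dimension} $\dimqA F$, which may be smaller than $\dimA F$. More general relations between $r$ and $R$ were studied by Garc\'ia, Hare \& Mendivil \cite{GHM} and by Banaji, Rutar \& Troscheit \cite{BRT}, whose conventions we follow.

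A \emph{dimension function} is a map $\phi\colon(0,1)\to(0,\infty)$ such that, as $R$ decreases to $0$, the value $\phi(R)$ decreases and $\phi(R)\log(1/R)$ increases to infinity. (Monotonicity is never assumed to be strict.) The \emph{$\phi$-Assouad dimension} $\dimAs\phi F$ is obtained by requiring \eqref{e:cover} for $r=R^{1+\phi(R)}$. The \emph{upper $\phi$-Assouad dimension} $\dimuAs\phi F$ is obtained by requiring it for $r\le R^{1+\phi(R)}$. Both lie between $\dimuB F$ and $\dimA F$. We will use two facts from \cite[\S\S1.2--1.3]{BRT}:
\begin{gather}
\dimuAs\psi F\le\dimAs\phi F\quad\text{if }\lim_{R\to0}\phi(R)/\psi(R)=0,\label{e:compare}\\
\dimuAs\phi F=\sup_{0<\alpha<1}\dimAs{\phi/\alpha}F.\label{e:upper}
\end{gather}

This article strengthens the interpolation theorem of \cite{BRT}, removes the restriction on the dimension functions from its theorem on Moran sets, and addresses its question on the Assouad spectrum of self-similar sets.

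\subsection{Main results for general sets}
The interpolation theorem \cite[\S1.3]{BRT} provides, for each $s\in(\dimuB F,\dimA F]$, a dimension function $\phi$ with $\dimuAs\phi F=\dimAs\phi F=s$. It gives no relation between the functions for different $s$. We show that they can be ordered, and that they then serve as thresholds for every other dimension function.

\begin{itheorem}\label{t:chain}
Let $F$ be an n.b.d.\ space. There are dimension functions $\phi_s$, for $s\in(\dimuB F,\dimA F]$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\dimuAs{\phi_s}F=\dimAs{\phi_s}F=s$.
\item If $s\le s'$, then $\phi_s\ge\phi_{s'}$ on $(0,1)$.
\item For every dimension function $\psi$,
\[
\dimuAs\psi F=\inf\bigl(\{\dimA F\}\cup\{s:\psi(R)\ge\phi_s(R)\text{ for all small }R\}\bigr).
\]
\end{enumerate}
\end{itheorem}
The proof, in \S\ref{ss:chain}, uses an explicit formula for $\phi_s$. An ordered interpolating family was previously known for the generalized intermediate dimensions \cite{Ba}.

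A \emph{homogeneous Moran set} in $\R^d$ is constructed from $[0,1]^d$ and ratios $r_n\in(0,1/2]$ by replacing each cube, at step $n$, with the $2^d$ cubes of relative size $r_n$ in its corners. It is proved in \cite{BRT} that such a set can match the $\phi$-Assouad dimensions of a given set for all $\phi$ in a countable union of suitably ordered families, together with their scalar multiples. The authors ask in \cite[\S1.3]{BRT} whether all dimension functions can be matched at once. The answer is yes.

\begin{itheorem}\label{t:moran}
Let $F$ be a non-empty bounded subset of $\R^d$, or an n.b.d.\ space with $\dimA F<d$. Then there is a homogeneous Moran set $M\subset\R^d$ such that
\[
\dimAs\phi M=\dimAs\phi F\qquad\text{and}\qquad\dimuAs\phi M=\dimuAs\phi F
\]
for every dimension function $\phi$.
\end{itheorem}
This is proved in \S\ref{ss:moran}.

\subsection{Main results for self-similar sets}
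Let $S_i(x)=r_ix+d_i$, with $0<|r_i|<1$, be a finite iterated function system on $\R$ with attractor $K$. For a word $\tau$, write $S_\tau(x)=r_\tau x+d_\tau$ for the corresponding composition. Let $\Lambda_r$ be the set of words with $|r_\tau|\le r$ having no proper prefix with this property, and put
\[
M_r=\sup_{x\in K}\#\{S_\tau:\tau\in\Lambda_r,\ S_\tau(K)\cap B(x,r)\ne\varnothing\}.
\]
If $M_r$ is bounded then $\dimA K=\dimH K$, and otherwise $\dimA K=1$ unless $K$ is a point \cite{FHOR}. In contrast, the Assouad spectrum of every self-similar set is expected to be constantly equal to its box dimension; see \cite[Question~17.5.3]{Fr}, \cite[\S1.1]{BRT} and \cite[\S2.3]{FFK}.

This conclusion follows from the \emph{asymptotically weak separation condition}
\begin{equation}\label{e:awsc}
\lim_{r\to0}\frac{\log M_r}{\log(1/r)}=0,
\end{equation}
which is the hypothesis of the upper bound in \cite[\S4.1]{BRT} for constant $\phi$. Suppose $\dimH K<1$. Shmerkin's theorem \cite{Sh} gives \eqref{e:awsc} under exponential separation, which excludes exact overlaps; see \cite[Theorem~1.2]{BF} and \cite[Theorem~7.3.1]{Fr}. Barral \& Feng \cite{BF} allow exact overlaps in two cases. In the first, the translations are algebraic and there is a common ratio whose reciprocal is an algebraic integer. In the second, the translations are rational and the ratios are reciprocals of integers. Our principal result allows arbitrary translations and an arbitrary common ratio.

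\begin{itheorem}\label{t:line}
Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\log|r_i|/\log|r_j|$ is rational for all $i,j$.
\item Every $r_i$ is algebraic.
\item For some $c>0$ and infinitely many $N$, any words $\tau,\tau'$ of length $N$ with $r_\tau=r_{\tau'}$ satisfy either $d_\tau=d_{\tau'}$ or $|d_\tau-d_{\tau'}|\ge c^N$.
\end{enumerate}
Then $\dimAs\theta K=\dimqA K=\dimH K$ for all $\theta\in(0,1)$. If $\dimH K<1$, then \eqref{e:awsc} also holds.
\end{itheorem}
In particular, the theorem covers every equicontractive system on the line, including the super-exponentially condensed examples of \cite{BK}.\footnote{The arXiv version of \cite[\S2]{BF} mentions, without proof, that \eqref{e:awsc} implies exponential separation of distinct maps. By Theorem~\ref{t:line}, the examples of \cite{BK} show that this implication fails.}

The exact overlaps conjecture for self-similar measures on the line was recently proved by OpenAI \cite{OA} and by Kittle \& Kogler \cite{KK}. That theorem concerns typical points for independent digits. A failure of \eqref{e:awsc} takes place at exceptional points, and produces only a stationary sequence of digits. We do not use the theorem, but it suggested that separation could be dispensed with, and we claim no priority for ingredients which its proofs may share with ours.

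The proof of Theorem~\ref{t:line} occupies \S\S\ref{ss:entropy}--\ref{ss:lower}. If \eqref{e:awsc} fails, a block of $n$ digits carries entropy of order $n$ at scales finer than its own contraction ratio. These scales may be arbitrarily small. However, repeated sums of a block take few values, and this confines much of the entropy to $O(n)$ scales. Distant blocks therefore contribute entropy at a positive proportion of all scales, which is impossible when $\dimH K<1$.

In higher dimensions the expected statement is false, even for rational parameters.

\begin{itheorem}\label{t:plane}
Let $K\subset\R^2$ be the attractor of the ten maps $x\mapsto\frac27x+d$, where
\[
d\in\{(0,0),(1,0),\dots,(6,0),(0,1),(0,2),(0,3)\}.
\]
Then $\dimuB K\le\log10/\log(7/2)<2$, whereas $\dimAs\theta K=\dimqA K=2$ for $\theta=\log(7/2)/\log7$.
\end{itheorem}

We have not been able to settle the remaining case on the line.
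\begin{question}
Does Theorem~\ref{t:line} hold when none of \textup{(a)}, \textup{(b)} and \textup{(c)} is assumed?
\end{question}
These assumptions are used only in Proposition~\ref{p:scales}.

\section{General properties of the dimensions}
From now on, logarithms are to base $2$.

\subsection{Branching functions and gap functions}
Fix an n.b.d.\ space $F$. For $J=[u,v]\subset[0,\infty)$, let $\beta(J)=\beta(u,v)$ be the logarithm of the least $N$ such that each subset of $F$ of diameter at most $2^{-u}$ is a union of $N$ sets of diameter at most $2^{-v}$. Up to a bounded error, this is the two-scale branching function $\log\sup_xN_{2^{-v}}(B(x,2^{-u}))$ of Orgov\'anyi \& Rutar \cite{OR}. It increases with $J$, and
\begin{equation}\label{e:beta}
\beta(u,u)=0,\qquad\beta(u,w)\le\beta(u,v)+\beta(v,w),\qquad\beta(J)\le d|J|+C
\end{equation}
for suitable constants $d$ and $C$. In the setting of Theorem~\ref{t:moran}, we may take the $d$ of that theorem.

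The \emph{gap function} of $\phi$ is $g(u)=u\phi(2^{-u})$. A positive function $g$ on $(0,\infty)$ is the gap function of a dimension function exactly when it is unbounded and
\begin{equation}\label{e:gap}
g(u)\ge g(u')\min\{1,u/u'\}\qquad\text{for all }u,u'>0.
\end{equation}
In particular, $g(u')/g(u)\to1$ when $u'/u\to1$. We have
\[
\dimAs\phi F=\limsup_{u\to\infty}\frac{\beta(u,u+g(u))}{g(u)},
\]
and $\dimuAs\phi F$ is the infimum of those $s$ for which $\beta(u,u+t)\le st+O(1)$ whenever $t\ge g(u)$. If $s>\dimuB F$, then
\begin{equation}\label{e:box}
\beta(u,u+t)\le\beta(0,u+t)\le s(u+t)+O(1).
\end{equation}
For such $s$, bounded ranges of $u$ may therefore be ignored.

\subsection{Ordering the interpolation}\label{ss:chain}
We take the least gap function lying above all pairs of scales at which $F$ looks at least $s$-dimensional.

\begin{proof}[Proof of Theorem~\ref{t:chain}]
We may assume that $\dimuB F<\dimA F$. For $s$ strictly between these numbers, set
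\[
E_s=\{(u,t):u\ge1,\ t>0,\ \beta(u,u+t)\ge st\},\qquad
g_s(u)=\sup_{(u',t)\in E_s}t\min\{1,u/u'\}.
\]
Applying \eqref{e:box} with a slightly smaller exponent shows that $t/u$ is bounded on $E_s$, so $g_s$ is finite. The coordinate $t$ is unbounded on $E_s$, since otherwise $\dimA F\le s$. As \eqref{e:gap} is preserved by suprema, $g_s$ is the gap function of a dimension function $\phi_s$. The sets $E_s$ decrease in $s$, which gives (ii).

If $u\ge1$ and $t>g_s(u)$, then $\beta(u,u+t)<st$. By monotonicity,
\begin{equation}\label{e:above}
\beta(u,u+t)\le st\qquad\text{whenever }u\ge1\text{ and }t\ge g_s(u).
\end{equation}
Hence $\dimuAs{\phi_s}F\le s$. For the lower bound, given a large $u$, choose $(u',t)\in E_s$ with $t\min\{1,u/u'\}\ge(1-1/u)g_s(u)$. As $u\to\infty$ we have $t\to\infty$, and so $u'\to\infty$. By \eqref{e:gap} and the definition of $g_s$, we have $(1-1/u)g_s(u')\le t\le g_s(u')$. Therefore
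\[
\beta(u',u'+g_s(u'))\ge st\ge s(1-1/u)g_s(u'),
\]
which proves (i).

For (iii), let $\psi$ have gap function $g$. If $g\ge g_s$ eventually, then $\dimuAs\psi F\le s$ by \eqref{e:above}. Conversely, suppose $\dimuAs\psi F<s<\dimA F$. Then there is a constant $T$ such that $t\le\max\{T,g(u')\}$ for every $(u',t)\in E_s$. By \eqref{e:gap}, $g_s\le\max\{T,g\}$, so $g_s\le g$ eventually.

It remains to add the endpoint. Take $s_k$ increasing strictly to $\dimA F$, and put
\[
g_*(u)=\min\Bigl\{u,\ \inf_{k\ge1}\bigl(k+g_{s_k}(u)/k\bigr)\Bigr\}.
\]
This function satisfies \eqref{e:gap}, tends to infinity, and is $o(g_s)$ for every $s<\dimA F$. By \eqref{e:compare}, the corresponding dimension function satisfies (i) with $s=\dimA F$. Finally, replace each $g_s$ by $\max\{g_s,g_*\}$. This extends (ii) to the endpoint, and changes each $g_s$ only on a bounded interval.
\end{proof}

\subsection{Universality of Moran sets}\label{ss:moran}
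It is convenient to encode a Moran set by a measure on the space of scales.

\begin{lemma}\label{l:measure}
Let $\mu$ be a measure on $[0,\infty)$ with density at most $d$. There is a homogeneous Moran set $M\subset\R^d$ such that, for every $\phi$ with gap function $g$,
\[
\dimAs\phi M=\limsup_{u\to\infty}\frac{\mu[u,u+g(u)]}{g(u)}.
\]
\end{lemma}
\begin{proof}
Suppose $\mu$ is infinite, and let $v_n$ be least with $\mu[0,v_n]=nd$. Then $v_n-v_{n-1}\ge1$, so there is a Moran set whose level $n$ cubes have side $2^{-v_n}$. Counting cubes shows that its branching function is $d\cdot\#\{n:v_n\in J\}+O(1)=\mu(J)+O(1)$. If $\mu$ is finite, replace it by $du/(1+u)$. The right-hand side vanishes for both measures.
\end{proof}

The next lemma copies the branching of $F$ on one interval of scales. Versions of it appear in \cite[\S2.4]{BRT} and \cite[\S2]{OR}.

\begin{lemma}\label{l:copy}
For each $I=[a,b]\subset[0,\infty)$ there is a measure $\mu_I$ on $I$, with density at most $d$, such that $\mu_I(I)\ge\beta(I)-C$, and $\mu_I(J)\le\beta(J)+C$ for every interval $J$.
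\end{lemma}
\begin{proof}
For $v\in I$, let $f(v)=\inf_{a\le w\le v}(\beta(a,w)+d(v-w))$. This function is increasing and $d$-Lipschitz, with $f(a)=0$. By \eqref{e:beta}, $\beta(a,v)-C\le f(v)\le\beta(a,v)$, and hence $f(v)-f(u)\le\beta(u,v)+C$. Take $\mu_I=df$.
\end{proof}

We would like to copy every interval of scales, but the intervals overlap. The way around this is that no dimension function detects a displacement of size $o(u)$ at position $u$. This leaves room to lay out, side by side, a best interval of essentially every length $o(u)$.

\begin{proof}[Proof of Theorem~\ref{t:moran}]
By \eqref{e:upper}, it suffices to treat $\dimAs\phi$. Let $D(c)$ be the dimension of $F$ for the constant function $\phi=c$, and let $Q$ be the supremum of $D(c)$ over rational $c>0$.

\step{Part 1: long intervals.}
Let $(c_i)$ list each positive rational infinitely often. Choose $I_i=[a_i,(1+c_i)a_i]$ such that $a_{i+1}\ge(i+1)(1+c_i)a_i>0$ and $\beta(I_i)\ge(D(c_i)-1/i)|I_i|$. Put $\mu_0=\sum_i\mu_{I_i}$. Every gap function satisfies $g(u)=O(u)$. So for large $u$, the interval $J=[u,u+g(u)]$ meets at most one $I_i$, and
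\begin{equation}\label{e:background}
\mu_0(J)\le\beta(J)+C.
\end{equation}

\step{Part 2: short intervals.}
Rounding $t/u$ up to one of finitely many rationals, we find $T_q$ increasing to infinity such that, for each integer $q\ge3$,
\begin{equation}\label{e:slow}
\beta(u,u+t)\le(Q+1/q)t\qquad\text{if }u\ge T_q\text{ and }u/(2q^6)\le t\le u.
\end{equation}
Set $u_1=1$ and $u_{n+1}=(1+1/q_n)u_n$, where $q_n$ is the largest $q$ with $T_q\le u_n$, or $3$ if there is none. Both $u_n$ and $q_n$ increase to infinity.

Fix $n$, and abbreviate $q=q_n$ and $\ell=u_n/q^6$. Define the \emph{slot} $L_n=[u_n,u_n+4q^3\ell]$, which occupies a proportion $4/q^2$ of $[u_n,u_{n+1}]$. For $k\ge0$, define the \emph{piece}
\[
P_{n,k}=u_n+q^3\ell+[q^3t_k,(q^3+1)t_k],\qquad\text{where }t_k=\ell(1+1/q)^{-k}.
\]
The pieces lie in $L_n$, at distance at least $q^3\ell$ from its endpoints. Moreover,
\begin{equation}\label{e:pieces}
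\operatorname{dist}(P_{n,k},P_{n,k+1})=q(q-1)t_k,\qquad\sum_{j\ge k}t_j=(q+1)t_k.
\end{equation}
Choose $a\in[u_n,u_{n+1}]$ to maximize $\beta(a,a+t_k)$, which takes finitely many values, and translate $\mu_{[a,a+t_k]}$ onto $P_{n,k}$.

Let $\mu$ be the sum of all these translates and the restriction of $\mu_0$ to the complement of the slots. Its density is at most $d$. Let $M$ be given by Lemma~\ref{l:measure}. Fix $\phi$ with gap function $g$, and write $J=[u,u+g(u)]$. Asymptotics below are as $u\to\infty$.

\step{Part 3: the upper bound.}
Suppose first that $J$ is not contained in a slot. If $J$ meets a piece of $L_n$, then $|J\cap L_n|\ge q^3\ell$, while the pieces of $L_n$ have total length $(q+1)\ell$. Thus all pieces together contribute $o(|J|)$ to $\mu(J)$, and \eqref{e:background} gives $\mu(J)\le\beta(J)+o(|J|)$.

Now suppose $J\subset L_n$. If $J$ meets at least two pieces, then \eqref{e:pieces}, applied to the longest of them, gives $\mu(J)=o(|J|)$. If it meets at most one, then Lemma~\ref{l:copy} gives $\mu(J)\le\beta(u',u'+g(u))+C$ for some $u'=(1+o(1))u$. By \eqref{e:beta} and \eqref{e:gap}, this is at most $\beta(u',u'+g(u'))+o(|J|)$.

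In every case $\mu(J)\le(\dimAs\phi F+o(1))|J|$. Hence $\dimAs\phi M\le\dimAs\phi F$.

\step{Part 4: the lower bound.}
Along the indices with $c_i=c$, the slots occupy a vanishing proportion of $I_i$, so $\mu(I_i)\ge(D(c)-o(1))|I_i|$. This gives equality of dimensions for rational constant functions. If $g(u)/u\to c>0$, then by \eqref{e:beta} both dimensions depend only on $c$, and do so continuously. So they are again equal.

Finally, suppose $g(u)/u\to0$. Then $\dimAs\phi M\ge Q$ by \eqref{e:compare}. Let $u\in[u_n,u_{n+1}]$ be large. If $g(u)>\ell$, then $\beta(J)\le(Q+1/q_n)|J|$ by \eqref{e:slow}. Otherwise, choose $k$ with $t_k\le g(u)\le(1+1/q_n)t_k$, and let $u'$ be the left endpoint of $P_{n,k}$. Then $g(u')=(1+o(1))g(u)$, and the maximizing choice of $a$ gives
\[
\beta(J)\le\beta(u,u+t_k)+o(|J|)\le\mu(P_{n,k})+o(|J|)\le\mu[u',u'+g(u')]+o(|J|).
\]
In both cases $\beta(J)\le(\dimAs\phi M+o(1))|J|$, as required.
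\end{proof}

\section{Self-similar sets}
\subsection{Entropy between two scales}\label{ss:entropy}
We use entropy averaged over translates of a dyadic grid, as in \cite{Va}. Write $H$ and $I$ for Shannon entropy and mutual information. All real random variables below are bounded. Let $U$ be uniform on $[0,1)$ and independent of all other variables, including those being conditioned on. For integers $0\le u\le v$, put $X^{(v)}=\lfloor2^v(X+U)\rfloor$ and
\begin{gather*}
H_v(X\mid\cG)=H(X^{(v)}\mid\cG,U),\\
H_{u,v}(X\mid\cG)=H_v(X\mid\cG)-H_u(X\mid\cG)=H(X^{(v)}\mid X^{(u)},\cG,U).
\end{gather*}
We abbreviate $e_v=H_{v,v+1}$.

The following properties are immediate, and will be used without comment. We have $0\le H_{u,v}\le v-u$. Both $H_v$ and $H_{u,v}$ are concave in the law of $X$, so they decrease when $\cG$ is enlarged. They are unchanged by adding a $\cG$-measurable variable to $X$. Consequently, adding an independent variable cannot decrease them. Also $H_{v+k}(2^{-k}X\mid\cG)=H_v(X\mid\cG)$, and perturbing $X$ by $O(2^{-v})$ changes $H_v$ by $O(1)$.

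\begin{lemma}\label{l:entropy}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\cG\subset\cH$, and $X$ is determined by $\cG$ and a finitely valued variable $\xi$, then
\[
\sum_{v\ge0}\bigl(e_v(X\mid\cG)-e_v(X\mid\cH)\bigr)\le I(\xi;\cH\mid\cG).
\]
\item Suppose that $Y=Y'$ and $|X-X'|\le\delta2^{-v}$ with probability at least $1-\delta$. Then
\[
|H_{u,v}(X\mid Y)-H_{u,v}(X'\mid Y')|\le5(v-u)\sqrt\delta.
\]
\item If $X,Y,Z$ are independent, then
\[
H_v(X+Y+Z)-H_v(Y+Z)\le H_v(X+Y)-H_v(Y).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The partial sums in (i) equal $I(X^{(v)};\cH\mid\cG,U)-I(X^{(0)};\cH\mid\cG,U)$, so (i) follows from the data processing inequality.

For (ii), assume $u<v$ and $\delta\le1$. The event $(X^{(v)},Y)\ne(X'^{(v)},Y')$ has probability $q\le2\delta$. Conditioning on its indicator bounds the difference by $h_2(q)+q(v-u)$, where $h_2$ is the binary entropy. Now use $h_2(q)\le2\sqrt{q(1-q)}$.

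Part (iii) is a form of the Kaimanovich--Vershik inequality \cite{KV}. The differential entropy of $X+2^{-v}U$ is $H_v(X)-v$. Hence $H_v(X+Y)-H_v(Y)=I(X;X+Y+2^{-v}U)$, and data processing applies again.
\end{proof}

The next three lemmas pass from entropy to variance and back. They adapt ideas of Hochman \cite{Ho} and of the variance summation method \cite{KK0}. For $p\in(0,1]$, we write $p'=2^{-10}p^6$.

\begin{lemma}\label{l:variance}
Suppose $e_v(X\mid\cG)\ge p$, and let $\cC$ be generated by $\cG$, $U$ and $X^{(v)}$. Then $\Var(X\mid\cC)\ge p'4^{-v}$ with probability at least $p'$.
\end{lemma}
\begin{proof}
Given $\cC$, the variable $X+U$ lies in a known dyadic interval of length $2^{-v}$. Let $q$ be the conditional probability of its left half. Then $p\le\E h_2(q)\le2(\E q(1-q))^{1/2}$. So if $X'$ is a conditionally independent copy of $X$, the points $X+U$ and $X'+U$ lie in different halves with probability at least $p^2/2$.

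Since $X+U$ is uniform modulo $2^{-v}$, it lies within $p^22^{-v}/8$ of the midpoint with probability $p^2/4$. Thus $|X-X'|\ge p^22^{-v}/8$ with probability at least $p^2/4$, and
\[
\E\Var(X\mid\cC)=\tfrac12\E|X-X'|^2\ge2p'4^{-v}.
\]
The lemma follows because $\Var(X\mid\cC)\le4^{-v}$.
\end{proof}

\begin{lemma}\label{l:smooth}
There is an absolute integer $C_0\ge1$ with the following property. Let $1\le b\le v$, and let $X_1,\dots,X_k$ be independent, each supported in an interval of length $2^{-v}$. If $\sum_i\Var X_i\ge4^{b-v}$, then $H_{v-b,v}(\sum_iX_i)\ge b-C_0$.
\end{lemma}
\begin{proof}
Discarding summands cannot increase $H_{v-b,v}$, so we may assume that the sum $X$ has variance between $4^{b-v}$ and $2\cdot4^{b-v}$. By the Berry--Esseen theorem, $X$ gives mass $O(2^{-b})$ to each interval of length $2^{-v}$. Hence $H_v(X)\ge b-O(1)$. Given $U$, the integer variable $X^{(v-b)}$ has variance $O(1)$, so $H_{v-b}(X)=O(1)$.
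\end{proof}

\begin{lemma}\label{l:gain}
Let $\eta>0$ and $(C_0+1)/\eta\le b\le w\le v$, and put $k_0=\lceil4^b/p'\rceil$. Let $A$ and $B$ be independent. Suppose $A$ is supported in an interval of length $2^{-v}$, that $\Var A\ge p'4^{-v}$, and that $H_{v-b,v}(B)\le(1-\eta)b$. Then
\[
H_{v-w,v}(A+B)\ge H_{v-w,v}(B)+1/k_0-2^{-w}.
\]
\end{lemma}
\begin{proof}
Let $A^*$ be a sum of $k_0$ independent copies of $A$, independent of $B$. By Lemma~\ref{l:entropy}(iii) and Lemma~\ref{l:smooth},
\begin{align*}
k_0\bigl(H_v(A+B)-H_v(B)\bigr)&\ge H_v(A^*+B)-H_v(B)\\
&\ge H_{v-b,v}(A^*+B)-H_{v-b,v}(B)\ge\eta b-C_0\ge1.
\end{align*}
Lemma~\ref{l:entropy}(iii) also gives $H_{v-w}(A+B)-H_{v-w}(B)\le H_{v-w}(A)$. This is at most $2^{-w}$, since the random grid splits the support of $A$ with probability at most $2^{-w}$. Subtracting the two estimates proves the lemma.
\end{proof}

\subsection{From overlaps to a stationary process}
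Until the end of \S\ref{ss:lower}, we assume that $s=\dimH K<1$ and that \eqref{e:awsc} fails. Recall that $\dimuB K=\dimH K$ for every self-similar set \cite{Fa}. Put $\rho=\min_i|r_i|$, and fix
\[
0<\kappa<\limsup_{r\to0}\frac{\log M_r}{\log(1/r)}.
\]
Following Furstenberg's method (see \cite{Fu,Au}), we zoom in on a point covered by many cylinders and average over scales.

\begin{proposition}\label{p:process}
There is a stationary process $(\lambda_j,x_j,\sigma_j)_{j\in\mathbb Z}$, with $\sigma_j$ in a finite set of possibly empty words, such that almost surely
\begin{equation}\label{e:process}
\rho\le|\lambda_j|\le1,\quad x_j\in\lambda_jK,\quad\lambda_{j+1}=2\lambda_jr_{\sigma_j},\quad x_j=\lambda_jd_{\sigma_j}+\tfrac12x_{j+1},
\end{equation}
and such that, for every $n\ge1$,
\begin{equation}\label{e:fibre}
H(S_{\sigma_0\cdots\sigma_{n-1}}\mid\lambda_0,x_0)\ge\kappa n.
\end{equation}
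\end{proposition}
\begin{proof}
Order words by length and then lexicographically. Call a word \emph{reduced} if it is the first word representing its map. Subwords of reduced words are reduced. Let $\tau(j)$ denote the shortest prefix of $\tau$ with $|r_{\tau(j)}|\le2^{-j}$.

Take $r\in(2^{-N-1},2^{-N}]$ and a point $x$ attaining $M_r$, and represent the maps counted there by reduced words $\tau$. Each $\tau$ extends $\tau(N)$ by boundedly many letters. So, for infinitely many $N$, we obtain at least $2^{\kappa N}$ reduced words $\tau=\tau(N)$ with $\operatorname{dist}(x,S_\tau(K))\le2^{-N}$. Choose one of these uniformly at random, and define
\[
\lambda_j=2^jr_{\tau(j)},\qquad x_j=2^j(x-d_{\tau(j)}),\qquad\tau(j+1)=\tau(j)\sigma_j.
\]
The words $\sigma_j$ have bounded length. For $0\le j<N$, the relations \eqref{e:process} hold, except that $x_j\in\lambda_jK$ is weakened to $\operatorname{dist}(x_j,\lambda_jK)\le2^{j-N}$.

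The prefix $\tau(k)$ determines $(\lambda_k,x_k)$, and a reduced word is determined by its map. Therefore
\[
\sum_{k=0}^{N-n}H(S_{\sigma_k\cdots\sigma_{k+n-1}}\mid\lambda_k,x_k)\ge\sum_{k=0}^{N-n}H(\tau(k+n)\mid\tau(k))\ge n\kappa N-O(n^2).
\]
Extend the sequence to $\mathbb Z$ by a fixed state, shift it by an independent uniform element of $\{0,\dots,N-1\}$, and take a weak subsequential limit as $N\to\infty$. The limit is stationary and satisfies \eqref{e:process}.

The conditional entropy in \eqref{e:fibre} is concave in the joint law, so it is at least $\kappa n-o(1)$ for the shifted sequences. It is also upper semicontinuous, because it is the infimum of the conditional entropies given finite partitions of the $(\lambda_0,x_0)$-space whose boundaries are null for the limit law. This proves \eqref{e:fibre}.
\end{proof}

Let $\cF_k$ be generated by $\lambda_k$ and $(\sigma_j)_{j<k}$. By \eqref{e:process}, these $\sigma$-algebras increase with $k$. Write $\sigma_{[a,b)}$ for the tuple $(\sigma_j)_{a\le j<b}$, and put
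\[
Z_k=\sum_{0\le j<k}2^{-j}\lambda_jd_{\sigma_j}=\lambda_0d_{\sigma_0\cdots\sigma_{k-1}},\qquad\text{so that}\qquad x_0=Z_k+2^{-k}x_k.
\]
Let $h=H(\sigma_0\mid\cF_0)$, so that $H(\sigma_{[0,n)}\mid\cF_0)=hn$. By martingale convergence, $H(\sigma_j\mid\lambda_0,\sigma_{[0,j)})=H(\sigma_0\mid\lambda_0,\sigma_{[-j,0)})$ tends to $h$. Hence
\begin{equation}\label{e:Delta}
\Delta(n):=I(\sigma_{[0,n)};\cF_0\mid\lambda_0)=H(\sigma_{[0,n)}\mid\lambda_0)-hn=o(n).
\end{equation}
Next, $e_{v+1}(x_0\mid\cF_0)\ge e_{v+1}(x_0\mid\cF_1)=e_v(x_0\mid\cF_0)$, so this sequence has a limit $\alpha$. Since $x_0=Z_n+O(2^{-n})$, Lemma~\ref{l:entropy}(i) and \eqref{e:Delta} give
\begin{equation}\label{e:alpha}
H_{0,n}(x_0\mid\cF_0)=\alpha n+o(n)\qquad\text{and}\qquad H_{0,n}(x_0\mid\lambda_0)=\alpha n+o(n).
\end{equation}
We will obtain contradictory bounds for the averages over $k$ of
\[
E(k,m)=\frac1mH_{k,k+m}(Z_k\mid\lambda_0,\lambda_k)\in[0,1].
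\]
This is the entropy per scale which the first $k$ digits place in the next $m$ scales.

\subsection{An upper bound from entropy growth}
The first bound is an analogue, for dependent digits, of Hochman's theorem on self-similar measures \cite{Ho}. It is the only place where we use $s<1$.

\begin{proposition}\label{p:upper}
$\displaystyle\lim_{m\to\infty}\limsup_{N\to\infty}\frac1N\sum_{k<N}E(k,m)=0$.
\end{proposition}
\begin{proof}
Fix $\eps\in(0,1)$. Shifting time by $k$ turns $2^kZ_k$ into an $\cF_0$-measurable variable $A$. It turns the pair $(\lambda_0,\lambda_k)$ into $(\lambda_{-k},\lambda_0)$, which generates some $\cG\subset\cF_0$. Thus $mE(k,m)=H_{0,m}(A\mid\cG)$, and
\begin{equation}\label{e:shift}
H_{k,k+m}(x_0\mid\lambda_0)\ge H_{0,m}(A+x_0\mid\cG)\ge H_{0,m}(x_0\mid\cF_0).
\end{equation}
We claim that there is $\delta>0$ such that, for all large $m$ and all $k$,
\begin{equation}\label{e:claim}
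E(k,m)\ge\eps\quad\Longrightarrow\quad H_{0,m}(A+x_0\mid\cG)\ge H_{0,m}(x_0\mid\cF_0)+\delta m.
\end{equation}
By \eqref{e:alpha}, the left side of \eqref{e:shift} has Ces\`aro limit $\alpha m$ in $k$, while the right side is $\alpha m+o(m)$. The claim therefore shows that the upper density of $\{k:E(k,m)\ge\eps\}$ tends to $0$ as $m\to\infty$. This gives the proposition.

To prove the claim, put $p=\eps/2$ and $\eta=(1-s)/3$. We will choose $b$, then $w$, then a lower bound for $m$, all independently of $k$. Let $V$ be a further independent uniform variable on $[0,1)$. Put $A_v=\lfloor2^v(A+V)\rfloor$, and let $\cC_v$ be generated by $\cG$, $V$ and $A_v$. Given $\cC_v$, the variable $A$ lies in an interval of length $2^{-v}$.

If $E(k,m)\ge\eps$, then $e_v(A\mid\cG)\ge p$ for at least $\eps m/2$ values $v\in[0,m)$. For each of these, Lemma~\ref{l:variance} gives
\begin{equation}\label{e:var}
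\Prob\bigl(\Var(A\mid\cC_v)\ge p'4^{-v}\bigr)\ge p'.
\end{equation}

\step{Part 1: $x_0$ is far from uniform at most scales.}
For $v\ge b$, let $\Phi_v$ and $\Psi_v$ be the values of $H_{v-b,v}$ on the conditional laws of $x_0$ given $\cC_v$ and given $\cF_{v-b}$, respectively. The second law is supported on a translate of $2^{b-v}\lambda_{v-b}K$. So, if $b$ is large,
\[
\Psi_v\le(s+\eta)b=(1-2\eta)b.
\]
Since $\cC_v$ is determined by $\cF_{v-b}$ and the independent variable $V$, concavity gives $\Phi_v\ge\E(\Psi_v\mid\cC_v)$. Also $\E\Phi_v\le H_{v-b,v}(x_0\mid\lambda_0)$ and $\E\Psi_v=H_{0,b}(x_0\mid\cF_0)$. Markov's inequality for $\Phi_v-\E(\Psi_v\mid\cC_v)$ now yields
\[
\sum_{v=b}^m\Prob\bigl(\Phi_v>(1-\eta)b\bigr)\le\frac1\eta\Bigl(H_{0,m}(x_0\mid\lambda_0)-\frac{m-b}bH_{0,b}(x_0\mid\cF_0)\Bigr).
\]
By \eqref{e:alpha}, we can fix $b\ge(C_0+1)/\eta$ so that the right side is at most $\eps p'm/16$ for all large $m$. Then, for all but $\eps m/8$ values $v\in[b,m]$,
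\begin{equation}\label{e:rough}
\Prob\bigl(\Phi_v>(1-\eta)b\bigr)\le p'/2.
\end{equation}
Let $k_0=\lceil4^b/p'\rceil$ and $\gamma=p'/(8k_0)$.

\step{Part 2: $A$ and $x_0$ are nearly independent at most scales.}
The chain rule gives
\[
\sum_{v\ge0}I(A_{v+w};\sigma_{[0,m)}\mid\cC_v)\le wI(\sigma_{[0,m)};\cF_0\mid\cG)\le w\Delta(m).
\]
For fixed $w$, all but $o(m)$ of the summands are therefore at most $4^{-w}$. Consider such an index $v\in[w,m-w]$. By Pinsker's inequality, making $A_{v+w}$ and $\sigma_{[0,m)}$ conditionally independent given $\cC_v$ changes the joint law by at most $2^{-w}$ in total variation. Given $\cC_v$, these two variables determine $A$ and $x_0$, respectively, up to $O(2^{-v-w})$.

Let $A'$ have the conditional law of $A$ given $\cC_v$ and be conditionally independent of the process. Coupling the two joint laws and applying Lemma~\ref{l:entropy}(ii), we get
\begin{equation}\label{e:indep}
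H_{v-w,v}(A+x_0\mid\cC_v)\ge H_{v-w,v}(A'+x_0\mid\cC_v)-O(w2^{-w/2}).
\end{equation}
The implicit constant depends only on $K$. Fix $w\ge b$ so that this error is at most $\gamma$, and $2^{-w}\le1/(2k_0)$.

\step{Part 3: summing the gains.}
For large $m$, at least $\eps m/4$ values $v\in[w,m-w]$ satisfy \eqref{e:var}, \eqref{e:rough} and \eqref{e:indep}. For such $v$, Lemma~\ref{l:gain} applies to the conditional laws of $A'$ and $x_0$ with probability at least $p'/2$. On the remaining event, adding $A'$ does not decrease $H_{v-w,v}$. The mean gain is thus at least $2\gamma$, and
\[
H_{v-w,v}(A+x_0\mid\cG)\ge H_{v-w,v}(x_0\mid\cC_v)+\gamma\ge H_{v-w,v}(x_0\mid\cF_0)+\gamma.
\]
For every other $v\in[w,m]$, the inequality between the outer terms holds without $\gamma$. Summing over $v$ gives
\[
wH_{0,m}(A+x_0\mid\cG)\ge w\bigl(H_{0,m}(x_0\mid\cF_0)-2w\bigr)+\gamma\eps m/4.
\]
This proves \eqref{e:claim} with $\delta=\gamma\eps/(8w)$.
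\end{proof}

\subsection{Counting the scales which carry entropy}
By \eqref{e:fibre}, $Z_n$ has entropy of order $n$ at scales finer than $2^{-n}$. We now show that this entropy cannot be spread thinly over a very large number of scales. The estimate \eqref{e:count} below is an entropy analogue of Goemans's bound on geometrically decreasing subset sums; see \cite{Ra}.

\begin{proposition}\label{p:scales}
Assume \textup{(a)}, \textup{(b)} or \textup{(c)}. Then there is $p\in(0,1)$ such that, for infinitely many $n$, there are at least $pn$ integers $v\ge n$ with $e_v(Z_n\mid\lambda_0)\ge p$.
\end{proposition}
\begin{proof}
Write $e(v)=e_v(Z_n\mid\lambda_0)$ and $\tau=\sigma_0\cdots\sigma_{n-1}$, so that $Z_n=\lambda_0d_\tau$. The word $\tau$ has length at most $Ln$ for a constant $L$, so $r_\tau$ takes $n^{O(1)}$ values. Given $x_0$ and $U$, the variable $Z_n^{(n)}$ takes $O(1)$ values. Hence, by \eqref{e:fibre},
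\begin{equation}\label{e:hidden}
\sum_{v\ge n}e(v)=H(Z_n\mid Z_n^{(n)},\lambda_0,U)\ge H(d_\tau\mid\lambda_0,x_0)-O(1)\ge\kappa n-O(\log n).
\end{equation}
Since $e(v)\le1$, it suffices to find $p\le\kappa/4$ such that, for infinitely many $n$, the terms with $e(v)<p$ contribute at most $\kappa n/2$ to this sum.

Assume (c). Take $N$ as there, and let $n=\lfloor N/(2L)\rfloor$. If $r_\tau=r_{\tau'}$, then $d_{\tau\tau'}-d_{\tau'\tau}=(1-r_\tau)(d_\tau-d_{\tau'})$. Extending $\tau\tau'$ and $\tau'\tau$ to length $N$ by a common suffix, we see that the possible values of $d_\tau$ with a given ratio are $c^N/2$-separated. So, for a large integer $C$ independent of $n$, the variable $Z_n$ is determined by $Z_n^{(Cn)}$, $\lambda_0$, $U$ and $r_\tau$. Thus $\sum_{v\ge Cn}e(v)=O(\log n)$, and any sufficiently small $p$ will do.

Now assume (a) or (b). Let $D_k$ be a sum of $k$ independent copies of $d_\tau$. We claim that, uniformly in $k$ and $n$,
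\begin{equation}\label{e:sumset}
H(D_k)=O(n\log(2k)).
\end{equation}
In case (a), all $|r_i|$ are positive integer powers of one number $\zeta<1$. Then $d_\tau$ is a combination, with coefficients in $\{-1,0,1\}$, of $O(n)$ fixed numbers $\zeta^jd_i$. So $D_k$ takes at most $(2k+1)^{O(n)}$ values.

In case (b), choose a positive integer $q$ such that every $qr_i$ is an algebraic integer. Then $q^{Ln}d_\tau=\sum_iy_id_i$, where the $y_i$ are integers of a fixed number field whose conjugates have size $2^{O(n)}$. Their coordinates in an integral basis also have size $2^{O(n)}$. So $D_k$ takes at most $(k2^n)^{O(1)}$ values. This proves \eqref{e:sumset}.

Put $a=\lceil\log(1/\rho)\rceil$ and $b=C_0+2$, and let $n\ge a+b$. Suppose $v\ge n$ and $e(v)\ge p$. Condition as in Lemma~\ref{l:variance}. Then $d_\tau=Z_n/\lambda_0$ lies in an interval of length $2^{a-v}$, and with probability at least $p'$ its conditional variance is at least $p'4^{-v}$.

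Take $k=\lceil8\cdot4^{a+b}/(p')^2\rceil$ independent copies of $d_\tau$ together with this conditioning. By Chebyshev's inequality, with probability at least $1/2$, at least $kp'/2$ of the copies satisfy the variance bound. On that event the conditional variances sum to at least $4^{b+a-v}$. Lemma~\ref{l:smooth} at scale $v-a$ and concavity give
\[
H_{v-a-b,\,v-a}(D_k)\ge\tfrac12(b-C_0)=1.
\]
Here $k$ does not depend on $v$, and the sum of the left side over all $v\ge n$ is at most $bH(D_k)$. By \eqref{e:sumset}, uniformly in $n$ and $p\in(0,1]$,
\begin{equation}\label{e:count}
\#\{v\ge n:e(v)\ge p\}=O\bigl(n\log(2/p)\bigr).
\end{equation}
Applying this at the thresholds $p/2,p/4,\dots$ shows that the terms with $e(v)<p$ contribute $O(np\log(2/p))$ to \eqref{e:hidden}. This is at most $\kappa n/2$ when $p$ is small.
\end{proof}

\subsection{A lower bound from distant blocks}\label{ss:lower}
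By stationarity, Proposition~\ref{p:scales} applies to every block of $n$ consecutive digits. We now combine the contributions of many blocks.

\begin{proposition}\label{p:lower}
Let $p$ be as in Proposition~\ref{p:scales}. For every $m\ge1$,
\[
\liminf_{N\to\infty}\frac1N\sum_{k<N}E(k,m)\ge2^{-15}p^2-O(2^{-m/2}).
\]
\end{proposition}
\begin{proof}
Take $n\ge2m$ from Proposition~\ref{p:scales}, to be chosen large, and let $N$ be large in terms of $n$. There is a set $G$ of $\lceil pn/2\rceil$ integers $g\ge n+m$ with $e_g(Z_n\mid\lambda_0)\ge p$.

\step{Part 1: choosing the blocks.}
Mark each integer in $[0,N-n]$ independently with probability $1/n$. Call $[k,k+n)$ a \emph{block} if $k$ is marked and no other mark is within distance $n$ of $k$. The blocks are disjoint. Call an integer $v\in[\max G,N-n]$ a \emph{target} if $v-k\in G$ for some block $[k,k+n)$, and no block meets $[v-m,v+m)$.

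For $g\in G$, consider the event that $v-g$ is the only marked integer in
\[
(v-G)\cup[v-g-n,v-g+n]\cup(v-m-n,v+m).
\]
These events are disjoint, and each makes $v$ a target. The displayed set contains at most $6n$ integers, so each event has probability at least $n^{-1}(1-1/n)^{6n}\ge2^{-12}/n$. Thus $v$ is a target with probability at least $2^{-13}p$. For large $N$, we can therefore fix a marking with at least $2^{-14}pN$ targets. Let its blocks start at $k_1<\dots<k_t$, where $t\le N/n$.

\step{Part 2: the blocks are nearly independent.}
Put
\[
\xi_i=\sigma_{[k_i,k_i+n)},\qquad X_i=Z_{k_i+n}-Z_{k_i},\qquad Y_i=X_1+\dots+X_i,\qquad Y_0=0.
\]
Let $\cN$ be generated by $\lambda_0$, the variables $\lambda_{k_i+n}$, and the words $\sigma_j$ with $j\in[0,N)$ outside the blocks. For $0\le j\le N$, the variable $\lambda_j$ is $\cN$-measurable unless $k_i<j<k_i+n$ for some $i$. Also, $X_i$ is determined by $\xi_i$ and $\lambda_{k_i}$. Define
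\[
\delta_i=I(\xi_i;\cN,\xi_1,\dots,\xi_{i-1}\mid\lambda_{k_i}).
\]
Let $\ell_0,\dots,\ell_t$ be the lengths of the intervals of $[0,N)$ complementary to the blocks. Given $\lambda_{k_i}$, there are $n^{O(1)}$ possibilities for $\lambda_{k_i+n}$. Revealing $\cN$ from left to right therefore gives
\[
H(\cN\mid\lambda_0)\le\sum_{j=0}^t\bigl(h\ell_j+\Delta(\ell_j)\bigr)+O(t\log n).
\]
Moreover, $hN\le H(\sigma_{[0,N)}\mid\lambda_0)=H(\cN\mid\lambda_0)+H(\xi_1,\dots,\xi_t\mid\cN)$. It follows that
\[
\sum_i\delta_i=t\bigl(hn+\Delta(n)\bigr)-H(\xi_1,\dots,\xi_t\mid\cN)\le t\Delta(n)+\sum_j\Delta(\ell_j)+O(t\log n).
\]
By \eqref{e:Delta}, for each $\eps>0$ there is $C_\eps$ with $\Delta(\ell)\le\eps\ell+C_\eps$ for all $\ell$. The right side is then at most $\eps N+(2t+1)C_\eps+O(t\log n)$. Choosing $\eps$ small and then $n$ large, we ensure that
\begin{equation}\label{e:deficit}
\sum_i\delta_i\le2^{-16}p^2N.
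\end{equation}

\step{Part 3: adding the blocks.}
Conditioning on $\xi_i$, or on $\xi_1,\dots,\xi_{i-1}$, gives the two inequalities
\begin{align*}
e_v(Y_i\mid\cN)&\ge e_v(Y_{i-1}\mid\cN,\xi_i)=e_v(Y_{i-1}\mid\cN)-a_{i,v},\\
e_v(Y_i\mid\cN)&\ge e_v(X_i\mid\cN,\xi_1,\dots,\xi_{i-1})=e_v(X_i\mid\lambda_{k_i})-b_{i,v}.
\end{align*}
Here the equalities define $a_{i,v},b_{i,v}\ge0$. By Lemma~\ref{l:entropy}(i),
\[
\sum_va_{i,v}\le I(\xi_1,\dots,\xi_{i-1};\xi_i\mid\cN)\le\delta_i\qquad\text{and}\qquad\sum_vb_{i,v}\le\delta_i.
\]
Induction on $i$ shows that
\[
e_v(Y_t\mid\cN)\ge\max_ie_v(X_i\mid\lambda_{k_i})-\sum_i(a_{i,v}+b_{i,v}).
\]
If $v-k_i\in G$, then stationarity gives $e_v(X_i\mid\lambda_{k_i})=e_{v-k_i}(Z_n\mid\lambda_0)\ge p$. Using \eqref{e:deficit}, we obtain
\begin{equation}\label{e:targets}
\sum_{v\text{ target}}e_v(Y_t\mid\cN)\ge2^{-14}p^2N-2\sum_i\delta_i\ge2^{-15}p^2N.
\end{equation}

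Finally, let $v$ be a target, let $v-m<k\le v$, and let $i$ index the last block before $v$. No block meets $[v-m,v+m)$. Hence $\lambda_k$ and $Z_k-Y_i$ are $\cN$-measurable, and $|Y_t-Y_i|=O(2^{-v-m})$. By Lemma~\ref{l:entropy}(ii),
\[
e_v(Z_k\mid\lambda_0,\lambda_k)\ge e_v(Y_i\mid\cN)\ge e_v(Y_t\mid\cN)-O(2^{-m/2}).
\]
The implicit constant depends only on the iterated function system. The left sides, for distinct pairs $(k,v)$, are distinct terms of
\[
\sum_{k<N}mE(k,m)=\sum_{k<N}\ \sum_{k\le v<k+m}e_v(Z_k\mid\lambda_0,\lambda_k).
\]
There are $m$ values of $k$ for each target, so the proposition follows from \eqref{e:targets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:line}]
If $\dimH K=1$, then all the dimensions in the statement equal $1$. Suppose $s=\dimH K<1$. If \eqref{e:awsc} failed, Propositions~\ref{p:upper} and~\ref{p:lower} would contradict each other for large $m$. So \eqref{e:awsc} holds.

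The set $K\cap B(x,R)$ is covered by $M_R$ similar copies of $K$, each with ratio at most $R$ in absolute value. Since $\dimuB K=s$, for each $\eps>0$ we get
\[
N_r\bigl(K\cap B(x,R)\bigr)\le C_\eps M_R(R/r)^{s+\eps}.
\]
When $r=R^{1/\theta}$ and $R$ is small, \eqref{e:awsc} gives $M_R\le(R/r)^\eps$. Thus $\dimAs\theta K=s$ for every $\theta\in(0,1)$, and $\dimqA K=s$.
\end{proof}

\subsection{A counterexample in the plane}
In the plane, a subsystem can overlap heavily along a line without forcing the attractor to have full dimension. Related effects have been used for inhomogeneous self-similar sets \cite{BFM} and for the Assouad dimension \cite{Ga}. The ratio $2/7$ makes the overlapping cylinders spread out at an exponentially fine resolution.

\begin{proof}[Proof of Theorem~\ref{t:plane}]
The bound on $\dimuB K$ is the similarity dimension. It is less than $2$ because $10<(7/2)^2$. The projection of $K$ to the second coordinate is $[0,21/5]$, since this interval is the union of its images $[j,j+6/5]$ for $j=0,1,2,3$.

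Fix $n$, and put $R=(2/7)^n$ and $r=7^{-n}$. Then $r=R^{1/\theta}$ and $R/r=2^n$. Composing maps with horizontal translations shows that $(t,0)+RK\subset K$ whenever
\[
t=\sum_{j<n}a_j(2/7)^j=7r\sum_{j<n}a_j2^j7^{n-1-j},\qquad a_j\in\{0,\dots,6\}.
\]
The last sum determines $a_{n-1}$ by reduction modulo $7$, and then determines the other digits in turn. So there are $7^n$ such numbers $t$, and they are $7r$-separated. They lie in $[0,42/5]$, so some interval of length $R$ contains a set $T$ of at least $7^nR/10=2^n/10$ of them.

For $0\le i<2^n$, choose $z_i\in K$ with second coordinate $4i2^{-n}$. Consider the points $(t,0)+Rz_i\in K$ with $t\in T$. Those with different $i$ are at least $4r$ apart vertically. Those with the same $i$ and different $t$ are at least $7r$ apart horizontally. We have found at least $(R/r)^2/10$ points which are $4r$-separated and lie in a set of diameter $O(R)$. Some ball of radius $R$ centred in $K$ contains a fixed proportion of them. Hence $\dimAs\theta K=2$, and so $\dimqA K=2$.
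\end{proof}

\end{document}
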